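\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\one{\mathbf{1}}
\newcommand\ints{\mathbb{Z}}
\newcommand\dbl[1]{C_{#1}[\overline{K_2}]}
\newcommand\mom[1]{\langle #1\rangle}
\DeclareMathOperator{\lcm}{lcm}

\title{Regular Graphs with Perfect State Transfer in Discrete Quantum Walks: A Classification and New Infinite Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the connected walk-regular graphs on which the arc-reversal Grover walk has perfect state transfer. They are $K_2$, the even cycles, and the lexicographic products $\dbl{\ell}$ with $4\nmid\ell$. This settles the problem for all vertex-transitive graphs and all distance-regular graphs. We also prove that exactly five connected integral regular graphs have perfect state transfer. Finally, we show that the valency bound of four, known for Cayley graphs, fails for regular graphs in general: there are infinite families of valency $8$ and $12$.
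\end{abstract}

\section{Introduction}

A quantum walk has perfect state transfer if it carries a state located at one vertex to another vertex with probability one. For the discrete walk of Kendon \cite{Kendon}, now usually called the Grover walk, Zhan \cite{Zhan} expressed this property in terms of the adjacency spectrum of a regular graph. She deduced that the circulant on $\ints_{2\ell}$ with connection set $\{\pm a,\pm b\}$ has perfect state transfer when $a+b=\ell$ and $\ell$ is odd. The connected $4$-regular members of her family are the lexicographic products $\dbl{\ell}$ with $\ell$ odd.

Later work has looked for further examples one class at a time. Kubota and Segawa \cite{KS} treated regular complete multipartite graphs. Kubota and Yoshino \cite{KY} classified the circulants of valency at most four, and found that $\ell\equiv2\pmod4$ also works. Guo and Schmeits \cite{GS} studied cycles, lexicographic products and strongly regular graphs. Kubota, Sekido, Yata and Yoshino \cite{KSYY} showed that a $d$-regular strongly walk-regular example with four eigenvalues must have eigenvalues $d$, $d/2$, $0$, $-d/2$, and listed the feasible spectra for $d\le20$. Bhakta and Bhattacharjya \cite{BBdrg} classified the distance-regular examples that are integral or have diameter two or three. Dihedral and normal Cayley graphs are treated in \cite{BBC,BBnormal}. The strongest result we know of is also due to Bhakta and Bhattacharjya \cite{BBabelian}. They proved that a Cayley graph with perfect state transfer has valency $1$, $2$ or $4$, and found all connected examples over abelian groups.

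In this paper, we remove the symmetry assumptions. Theorem \ref{Thm_main} classifies the walk-regular graphs with perfect state transfer, together with all transferring pairs and times. Theorem \ref{Thm_int} classifies the integral regular graphs, and so excludes every feasible spectrum in \cite{KSYY}. Both follow from Theorem \ref{Thm_local}, whose only extra hypothesis is a rationality condition at the initial vertex. We then show that this hypothesis cannot be dropped. In particular, we construct infinite families of $8$-regular and $12$-regular graphs with perfect state transfer. To our knowledge, these are the first regular examples of valency greater than four.

The closest earlier argument is that of \cite{BBabelian}. It starts from the fact that, on a Cayley graph, one transferring pair yields an involution of the whole vertex set, and it then estimates traces on the two eigenspaces of that involution. This method appears to extend to vertex-transitive graphs, but without transitivity the involution is not available. We use local versions of two of its steps, credited below. The new ingredients are a pair of identities between second and fourth spectral moments, a parity obstruction for twin vertices, and a count that spreads one pair of twins through the graph.

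\section{Arc-Reversal Grover Walks}

Throughout, $X$ is a finite, simple, connected graph on $n$ vertices, regular of valency $d\ge1$, with adjacency matrix $A$. We write $N(u)$ for the neighborhood of $u$, and $\one_P$ for the characteristic vector of a set $P$.

The walk acts on the complex functions on the arcs of $X$. Grouping the arcs by their tails identifies this space with $\mathbb{C}^n\otimes\mathbb{C}^d$. The transition matrix is
\[U=R(I\otimes G),\qquad G=\frac2dJ-I,\]
where $R$ reverses every arc. For distinct vertices $u$ and $v$, there is \textsl{perfect state transfer} from $u$ to $v$ at time $k\ge1$ if $U^k(e_u\otimes\one)$ vanishes off the arcs with tail $v$. In that case it equals $e_v\otimes\one$ \cite[Lemma 5.1]{Zhan}.

It is convenient to work with the scaled matrix
\[B:=\frac2dA=\sum_\mu\mu E_\mu,\]
where $E_\mu$ is the orthogonal projection onto the $\mu$-eigenspace of $B$. We put $E_\mu=0$ if $\mu$ is not an eigenvalue. We rely on the following criterion.

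\begin{theorem}[Zhan {\cite[Theorem 5.3]{Zhan}}]\label{Thm_zhan}
There is perfect state transfer from $u$ to $v$ at time $k$ if and only if every eigenvalue $\mu$ of $B$ satisfies the following.
\begin{enumerate}[(i)]
\item $E_\mu e_u=\pm E_\mu e_v$.
\item If $E_\mu e_u=E_\mu e_v\ne0$, then $\mu=2\cos(j\pi/k)$ with $j$ even.
\item If $E_\mu e_u=-E_\mu e_v\ne0$, then $\mu=2\cos(j\pi/k)$ with $j$ odd.
\end{enumerate}
\end{theorem}

The \textsl{support} of a vector $z$ will always mean the set $\{\mu:E_\mu z\ne0\}$. We say $\mu$ has \textsl{order} $r$ if $\mu=\zeta+\zeta^{-1}$ for a primitive $r$-th root of unity $\zeta$. Thus $2$ has order $1$ and $0$ has order $4$. The numbers of order $r$ form a full set of conjugate algebraic integers. Whenever $u$ and $v$ are given, we set
\[x:=e_u+e_v,\qquad y:=e_u-e_v.\]

\begin{corollary}\label{Cor_orders}
There is perfect state transfer from $u$ to $v$ at time $k$ if and only if each element of the support of $x$ has order dividing $k$, and each element of the support of $y$ has order dividing $2k$ but not $k$.
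\end{corollary}
\begin{proof}
Condition (i) of Theorem \ref{Thm_zhan} says that the two supports are disjoint. Given (i), conditions (ii) and (iii) are the stated conditions on orders. These conditions in turn force the supports to be disjoint.
\end{proof}

Distinct vertices $u$ and $v$ are \textsl{twins} if $N(u)=N(v)$. The support of $y$ is then $\{0\}$, which gives the next statement.

\begin{corollary}\label{Cor_twins}
Twins $u$ and $v$ admit perfect state transfer at time $k$ if and only if $k\equiv2\pmod4$ and each element of the support of $x$ has order dividing $k$.\qed
\end{corollary}

For $\ell\ge3$, the graph $\dbl{\ell}$ has vertex set $\ints_\ell\times\{0,1\}$, with $(i,a)$ adjacent to $(j,b)$ when $i-j=\pm1$. Its \textsl{fibres} are the pairs $\{(i,0),(i,1)\}$. The examples below are known \cite{Zhan,KY,GS}. We include the short proof because we need all the transfer times.

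\begin{lemma}\label{Lem_known}
Perfect state transfer at time $k$ occurs
\begin{enumerate}[(i)]
\item on $K_2$ if and only if $k$ is odd;
\item between two vertices of $C_n$ if and only if $n=2\ell$, the vertices are antipodal, and $k$ is an odd multiple of $\ell$;
\item within a fibre of $\dbl{\ell}$ if and only if $4\nmid\ell$ and $k$ is an odd multiple of $\lcm(2,\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $K_2$ we have $U=R$. On $C_n$, the matrix $U$ sends the arc $(i,i\pm1)$ to $(i\mp1,i)$. After $k$ steps the two arcs leaving $u$ have tails $u-k$ and $u+k$, and (ii) follows.

On $\dbl{\ell}$, the matrix $B$ acts on vectors that are constant on fibres as the adjacency matrix of $C_\ell$. Hence the support of $x$ consists of all numbers $2\cos(2\pi j/\ell)$. By Corollary \ref{Cor_twins}, the condition on $k$ is that $k\equiv2\pmod4$ and $\ell\mid k$.
\end{proof}

\section{Parity of the Valency}

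The two restrictions in this section hold for every regular graph. Given $u$, let $W$ be the color class of $u$ if $X$ is bipartite, and let $W=V(X)$ otherwise. A vector with support in $\{2,-2\}$ is constant on $W$ and on its complement, and
\begin{equation}\label{Eqn_W}
(E_2+E_{-2})e_u=\frac1{|W|}\one_W.
\end{equation}

The use of algebraic integers in this problem goes back to \cite{KY}. The next lemma is proved for Cayley graphs in \cite{BBabelian}, and the first paragraph of our proof is the argument given there.

\begin{lemma}\label{Lem_odd}
If $d$ is odd and $X$ admits perfect state transfer, then $X=K_2$.
\end{lemma}
\begin{proof}
Let the transfer be from $u$ to $v$, and let $\mu$ lie in the support of $e_u$. Then $\mu$ is an algebraic integer by Corollary \ref{Cor_orders}. So is $d\mu/2$, being an eigenvalue of $A$. Hence
\[\frac\mu2=\frac{d\mu}2-\frac{d-1}2\,\mu\]
is an algebraic integer, and its conjugates lie in $[-1,1]$. Their product is an integer, so $\mu\in\{0,2,-2\}$.

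It follows that $Ae_u$ is constant on $W$ and on its complement. It is nonzero and vanishes at $u$, so $N(u)$ is the complement of $W$. Thus $X=K_{d,d}$ and $E_0e_u=e_u-\frac1d\one_W$. If $d\ge3$, the unique entry of largest absolute value in $E_0e_u$ is at $u$, and that in $E_0e_v$ is at $v$. This contradicts Theorem \ref{Thm_zhan}(i).
\end{proof}

\begin{lemma}\label{Lem_four}
If $d\ge3$ and there is perfect state transfer between twins, then $4\mid d$.
\end{lemma}
\begin{proof}
By Lemma \ref{Lem_odd}, we may write $d=2m$. By Corollary \ref{Cor_twins}, the transfer time is $2h$ with $h$ odd. Let $q\in\ints[t]$ be the polynomial with
\[q(2\cos\theta)\sin\theta=\sin h\theta.\]
Then $q(0)=\pm1$, and $q$ vanishes on the support of $x$ except at $\pm2$. Therefore
\[q(B)e_u=\tfrac12q(B)x\pm\tfrac12y,\]
where $q(B)x$ is constant on $W$. Since $|W|\ge d\ge3$, there is a vertex $w\in W$ other than $u$ and $v$. The entries of $q(B)e_u$ at $u$ and $w$ differ by $\pm1/2$. But $B=A/m$, so these entries lie in $\ints[1/m]$. Hence $m$ is even.
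\end{proof}

\section{Spectral Moments}

Call a vertex $u$ \textsl{rational} if $(E_\mu)_{uu}$ is rational for every $\mu$. We will see that perfect state transfer from such a vertex is governed by averages over roots of unity. For a polynomial $f(t)$, let $[f]_r$ be the average of $f(\zeta+\zeta^{-1})$ over the primitive $r$-th roots of unity $\zeta$. Part (i) below is the inequality behind the trace bound in \cite{BBabelian}.

\begin{lemma}\label{Lem_avg}
The following hold.
\begin{enumerate}[(i)]
\item If $r\ne4$, then $[t^2]_r\ge1$. Also, $[t^2]_1=4$.
\item If $4\nmid r$, then $[t^4]_r=5[t^2]_r-4$.
\item If $r\equiv4\pmod8$, then $[t^4]_r=3[t^2]_r$.
\item If $8\mid r$, then $[t^2]_r=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $r\ne4$, the product of the numbers $(\zeta+\zeta^{-1})^2$ is a positive integer, so (i) follows from the inequality of arithmetic and geometric means.

Let $\tau_j$ be the average of $\zeta^j$. Then $\tau_{-j}=\tau_j$, and so
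\[[t^2]_r=2+2\tau_2,\qquad [t^4]_r=6+8\tau_2+2\tau_4.\]
These averages are taken over the Galois group of $\mathbb{Q}(\zeta)$, so conjugate elements have the same average. If $4\nmid r$, then $\zeta^2$ has odd multiplicative order and is conjugate to its square, whence $\tau_4=\tau_2$. If $r\equiv4\pmod8$, the same is true of $-\zeta^2$, whence $\tau_4=-\tau_2$. If $8\mid r$, then $\zeta^2$ and $-\zeta^2$ have the same multiplicative order, whence $\tau_2=0$.
\end{proof}

Given $u$ and $v$, define
\[\mom{f}_+:=\tfrac12x^Tf(B)x,\qquad \mom{f}_-:=\tfrac12y^Tf(B)y.\]

\begin{lemma}\label{Lem_convex}
Suppose there is perfect state transfer from a rational vertex $u$ to $v$ at time $k$. Then $\mom{\cdot}_+$ is a convex combination of the functionals $[\,\cdot\,]_r$ with $r\mid k$, in which $[\,\cdot\,]_1$ has positive coefficient. Likewise, $\mom{\cdot}_-$ is a convex combination of the $[\,\cdot\,]_r$ with $r\mid2k$ and $r\nmid k$.
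\end{lemma}
\begin{proof}
We have $\mom{f}_+=\sum_\mu w_\mu f(\mu)$, where the weights $w_\mu=\frac12x^TE_\mu x$ are nonnegative and sum to $1$. By Theorem \ref{Thm_zhan}(i), each $w_\mu$ is $0$ or $2(E_\mu)_{uu}$, so it is rational. Since $B$ is rational and
\[E_\mu=\prod_{\nu\ne\mu}\frac{B-\nu I}{\mu-\nu},\]
every automorphism $\sigma$ of the splitting field of $B$ satisfies $\sigma(E_\mu)=E_{\sigma(\mu)}$. Hence $w_{\sigma(\mu)}=w_\mu$, that is, all numbers of a given order have the same weight. Corollary \ref{Cor_orders} says which orders can occur, and $w_2=2/n>0$. The argument for $y$ is the same.
\end{proof}

\begin{theorem}\label{Thm_local}
Suppose $d\ge3$, and there is perfect state transfer from a rational vertex $u$ to $v$ at time $k$. Then $d=4$, the vertices $u$ and $v$ are twins, $k\equiv2\pmod4$, and $(A^4)_{uu}=48$.
\end{theorem}
\begin{proof}
By Lemma \ref{Lem_odd}, $d\ge4$. Let $c$ be the number of common neighbors of $u$ and $v$. Then
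\begin{equation}\label{Eqn_second}
\mom{t^2}_\pm=\frac{4(d\pm c)}{d^2}.
\end{equation}
We apply Lemmas \ref{Lem_avg} and \ref{Lem_convex} in each of the following cases.

If $k$ is odd, the order $4$ occurs in neither support. So $\mom{t^2}_+>1$ and $\mom{t^2}_-\ge1$, whereas their sum is $8/d\le2$. If $4\mid k$, every order in the support of $y$ is divisible by $8$. So $\mom{t^2}_-=2$, whereas $\mom{t^2}_-\le4/d\le1$.

Therefore $k\equiv2\pmod4$. No order in the support of $x$ is divisible by $4$, and every order in the support of $y$ is congruent to $4$ modulo $8$. Hence
\begin{equation}\label{Eqn_fourth}
\mom{t^2}_+>1,\qquad \mom{t^4}_+=5\mom{t^2}_+-4,\qquad \mom{t^4}_-=3\mom{t^2}_-.
\end{equation}

Suppose $u$ and $v$ are not twins. The sets $P=N(u)\setminus N(v)$ and $Q=N(v)\setminus N(u)$ have size $s=d-c>0$, and $Ay=\one_P-\one_Q$. Each of $A\one_P$ and $A\one_Q$ has entries in $[0,s]$ with sum $ds$, and their inner product is nonnegative. Thus $\|A^2y\|^2\le2ds^2$, and
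\[\frac{12s}{d^2}=\mom{t^4}_-=\frac8{d^4}\|A^2y\|^2\le\frac{16s^2}{d^3}.\]
This gives $s\ge3d/4$, that is, $c\le d/4$. On the other hand, \eqref{Eqn_second} and \eqref{Eqn_fourth} give
\[\frac{32}{d^4}(A^4)_{uv}=\mom{t^4}_+-\mom{t^4}_-=\frac{4(2d+8c-d^2)}{d^2}.\]
Since $(A^4)_{uv}\ge(A^2)_{uu}(A^2)_{uv}=dc$, we obtain
\[d^2-2d\le8c\left(1-\frac1d\right)\le2d-2,\]
which is false for $d\ge4$.

So $u$ and $v$ are twins, and $c=d$. Now $8/d=\mom{t^2}_+>1$, and Lemma \ref{Lem_four} forces $d=4$. Then $\mom{t^2}_+=2$ and $\mom{t^4}_+=6$. Finally, $Bx=Ae_u$, so $\mom{t^4}_+=\frac18(A^4)_{uu}$.
\end{proof}

\section{Walk-Regular Graphs and Integral Graphs}

A graph is \textsl{walk-regular} \cite{GM} if every power of $A$ has constant diagonal. Vertex-transitive graphs, distance-regular graphs, and all graphs in symmetric association schemes are walk-regular. In such a graph each $E_\mu$ has constant diagonal, equal to $\operatorname{rk}(E_\mu)/n$, so every vertex is rational.

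Theorem \ref{Thm_local} supplies only one pair of twins. The next lemma shows that this is enough.

\begin{lemma}\label{Lem_spread}
Suppose $d=4$ and $(A^4)_{aa}=48$ for every vertex $a$. If $X$ has a pair of twins, then $X\cong\dbl{\ell}$ for some $\ell\ge3$, and the pairs of twins are exactly the fibres.
\end{lemma}
\begin{proof}
Write $c_{ab}=(A^2)_{ab}$. For each $a$, the numbers $c_{ab}$ with $b\ne a$ have sum $16-4=12$, and their squares have sum $48-16=32$. Hence
\[\sum_{b\ne a}c_{ab}(c_{ab}-2)=8.\]
A term equals $8$ if $c_{ab}=4$, equals $3$ if $c_{ab}=3$, and is at most $0$ otherwise. So either $a$ has a twin, or $c_{ab}=3$ for at least three vertices $b$.

Let $u$ and $v$ be twins with neighborhood $N$, and let $a\in N$. A vertex of $N$ is adjacent to both $u$ and $v$, and any other vertex is adjacent to neither. So $c_{ab}\ge2$ for $b\in N$, and $c_{ab}\le2$ for $b\notin N$. Put
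\[s_a:=\sum_{b\in N\setminus\{a\}}(c_{ab}-2).\]
Each twin of $a$ contributes $2$ to this sum, and $s_a\ge3$ if $a$ has no twin. Thus $s_a\ge2$, with equality only if $a$ has exactly one twin. However,
\[48=(A^4)_{uu}=\sum_{a,b\in N}c_{ab}=4\cdot4+12\cdot2+\sum_{a\in N}s_a,\]
so $s_a=2$ for all four vertices $a\in N$.

We have shown that if a vertex has a twin, then each of its neighbors has exactly one twin. As $X$ is connected, its vertices fall into pairs of twins. Twins are not adjacent, and two pairs are joined by all four edges or by none. Contracting the pairs gives a connected $2$-regular graph, which is a cycle.
\end{proof}

\begin{theorem}\label{Thm_main}
A connected walk-regular graph $X$ admits perfect state transfer from $u$ to $v$ at time $k$ if and only if one of the following holds.
\begin{enumerate}[(i)]
\item $X\cong K_2$, and $k$ is odd.
\item $X\cong C_{2\ell}$ with $\ell\ge2$, the vertices $u$ and $v$ are antipodal, and $k$ is an odd multiple of $\ell$.
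\item $X\cong\dbl{\ell}$ with $\ell\ge3$ and $4\nmid\ell$, the pair $\{u,v\}$ is a fibre, and $k$ is an odd multiple of $\lcm(2,\ell)$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $d\le2$, then $X$ is $K_2$ or a cycle. If $d\ge3$ and there is perfect state transfer, then Theorem \ref{Thm_local} and Lemma \ref{Lem_spread} show that $X\cong\dbl{\ell}$ and $\{u,v\}$ is a fibre. Lemma \ref{Lem_known} now gives both directions.
\end{proof}

In the Cayley graph $X(\Gamma,S)$ of a finite group $\Gamma$, we take the neighborhood of $g$ to be $gS$. The abelian case of the next corollary is due to Bhakta and Bhattacharjya \cite{BBabelian}.

\begin{corollary}
A connected Cayley graph $X(\Gamma,S)$ with $|S|\ge3$ admits perfect state transfer if and only if $|S|=4$, the order of $\Gamma$ is not divisible by $8$, and $hS=S$ for some $h\ne1$.
\end{corollary}
\begin{proof}
The last condition says that the identity has a twin, so necessity follows from Theorem \ref{Thm_main}. Conversely, $S$ is a union of cosets of the subgroup $\Delta=\{h:hS=S\}$, so $|\Delta|$ is $2$ or $4$. The classes of twins are the cosets $g\Delta$. If $|\Delta|=4$, then $X=K_{4,4}$ and $|\Gamma|=8$, which is excluded. So $|\Delta|=2$, and contracting twins shows that $X\cong\dbl{\ell}$ with $\ell=|\Gamma|/2$.
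\end{proof}

\begin{corollary}
The distance-regular graphs that admit perfect state transfer are $K_2$, the even cycles, and $K_{2,2,2}$.
\end{corollary}
\begin{proof}
We have $\dbl{3}=K_{2,2,2}$. For $\ell\ge5$, some pairs at distance two in $\dbl{\ell}$ have four common neighbors and others have two.
\end{proof}

A graph is \textsl{integral} if all eigenvalues of $A$ are integers. No walk-regularity is assumed in the following theorem.

\begin{theorem}\label{Thm_int}
The connected integral regular graphs that admit perfect state transfer are $K_2$, $C_4$, $C_6$, $K_{2,2,2}$ and $\dbl{6}$.
\end{theorem}
\begin{proof}
These five graphs are integral, and they admit perfect state transfer by Lemma \ref{Lem_known}. The only integral even cycles are $C_4$ and $C_6$, so assume $d\ge3$.

Every $E_\mu$ is a rational matrix. By Theorem \ref{Thm_local}, $d=4$ and the transfer is between twins $u$ and $v$. The support of $x$ consists of nonzero rational algebraic integers, so it lies in $\{\pm1,\pm2\}$. By \eqref{Eqn_W},
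\[(B^2-I)x=3(E_2+E_{-2})x=\frac6{|W|}\one_W.\]
The entry of the left side at $u$ is $2-1=1$, so $|W|=6$.

If $X$ is not bipartite, it is $4$-regular on six vertices, and so it is $K_{2,2,2}$. Otherwise $X$ is obtained from $K_{6,6}$ by deleting a $2$-factor in which $u$ and $v$ lie on a $4$-cycle. If this $2$-factor is $3C_4$, then $X=\dbl{6}$. The only other possibility is $C_4\cup C_8$. An eigenvector of $C_8$ with eigenvalue $-\sqrt2$ sums to zero on each color class. Extended by zero, it is an eigenvector of $A$ with eigenvalue $\sqrt2$, so this graph is not integral.
\end{proof}

None of these five graphs has the set of eigenvalues $\{d,d/2,0,-d/2\}$. By the result of \cite{KSYY} quoted in the introduction, no connected regular strongly walk-regular graph with four eigenvalues admits perfect state transfer.

\section{Three Infinite Families}

We now show that, without rationality, neither the bound on the valency nor the restriction to twins survives.

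A \textsl{$(p,q)$-join} from a set $P$ to a disjoint set $Q$ is a simple bipartite graph in which each vertex of $P$ has $p$ neighbors and each vertex of $Q$ has $q$ neighbors. One exists whenever $p|P|=q|Q|$ and $p\le|Q|$: number both sets from $0$, and join $i\in P$ to $ip,\ldots,ip+p-1$ modulo $|Q|$. In the constructions below, the joins may be chosen arbitrarily. Each resulting graph is connected, since every vertex has a path to $u$ or $v$, and these two are at distance at most four.

A \textsl{layering} of length $L$ is a partition $V_0,\ldots,V_L$ of $V(X)$ such that all edges join consecutive layers and, for $0<i<L$, each vertex of $V_i$ has $d/2$ neighbors in each of $V_{i-1}$ and $V_{i+1}$.

\begin{lemma}\label{Lem_layers}
If $z$ is constant on each layer of a layering of length $L$, then every element of its support has order dividing $2L$.
\end{lemma}
\begin{proof}
For $\theta=j\pi/L$ with $0\le j\le L$, the vector equal to $\cos i\theta$ on $V_i$ is an eigenvector of $B$ with eigenvalue $2\cos\theta$. These $L+1$ eigenvalues are distinct, so the eigenvectors span the space of vectors constant on layers.
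\end{proof}

For the first family, let $L\ge5$ be odd. Take vertices $u$ and $v$, a set $M$ of size $16$, sets $V_1,V_3,V_4,\ldots,V_{L-1}$ of size $12$, and a set $V_L$ of size $6$. There is no set $V_2$. Let $X_{12}(L)$ be a union of the following joins.
\[
\begin{array}{c|ccccc}
\text{from}&\{u,v\}&M&M&V_i\ \ (3\le i\le L-2)&V_{L-1}\\
\text{to}&V_3&V_3&V_1&V_{i+1}&V_L\\ \hline
(p,q)&(12,2)&(3,4)&(9,12)&(6,6)&(6,12)
\end{array}
\]
The edges at $M$ split in the ratio $1:3$, as they do at the vertices of degree four in the generalized Bethe trees with perfect state transfer \cite{BBtrees}.

\begin{theorem}\label{Thm_12}
The graph $X_{12}(L)$ is $12$-regular on $12L$ vertices, and admits perfect state transfer from $u$ to $v$ at time $2L$.
\end{theorem}
\begin{proof}
The order and valency can be read from the construction, and $u$ and $v$ are twins. Let $\theta=j\pi/L$ with $0\le j\le L$. Define a vector $f$ by
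\[f=4\cos^2\theta-3\ \text{ on }\{u,v\},\qquad f=\cos^2\theta\ \text{ on }M,\qquad f=\cos i\theta\ \text{ on }V_i.\]
Its first two values cannot both vanish, so $f\ne0$. We claim that $Af=12\cos\theta\,f$. On $\{u,v\}$, $M$ and $V_3$, respectively, this amounts to the identities
\begin{align*}
12\cos3\theta&=12\cos\theta\,(4\cos^2\theta-3),\\
3\cos3\theta+9\cos\theta&=12\cos\theta\cos^2\theta,\\
2(4\cos^2\theta-3)+4\cos^2\theta+6\cos4\theta&=6\cos2\theta+6\cos4\theta=12\cos\theta\cos3\theta.
\end{align*}
On $V_1$ both sides equal $12\cos^2\theta$. On $V_4,\ldots,V_{L-1}$ the claim is the recurrence for $\cos i\theta$, and on $V_L$ it holds because $\sin L\theta=0$.

We have $L+1$ eigenvectors with distinct eigenvalues, each constant on the $L+1$ sets $\{u,v\},M,V_1,V_3,\ldots,V_L$. Hence $x$ lies in their span, and each element of its support has order dividing $2L$. Since $2L\equiv2\pmod4$, Corollary \ref{Cor_twins} applies.
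\end{proof}

For the second family, again let $L\ge5$ be odd. Take sets $V_0$ and $V_L$ of size $16$, and $V_1,\ldots,V_{L-1}$ of size $32$. Divide the first four sets into cells of the following sizes:
\[V_0:\ 2,4,4,6;\qquad V_1:\ 8,2,4,6,12;\qquad V_2:\ 8,8,8,8;\qquad V_3:\ 8,8,8,8.\]
Let $\{u,v\}$ be the first cell of $V_0$. For $i=0,1,2$, place an $((F_i)_{ab},(H_i)_{ba})$-join from the $a$-th cell of $V_i$ to the $b$-th cell of $V_{i+1}$, where
\[
F_0=\begin{pmatrix}8&0&0&0&0\\4&2&2&0&0\\0&0&2&6&0\\0&0&0&0&8\end{pmatrix},\qquad
H_0=\begin{pmatrix}2&2&0&0\\0&4&0&0\\0&2&2&0\\0&0&4&0\\0&0&0&4\end{pmatrix},
\]
\[
F_1=\begin{pmatrix}3&1&0&0\\4&0&0&0\\0&0&2&2\\0&0&4&0\\0&2&0&2\end{pmatrix},\quad
H_1=\begin{pmatrix}3&1&0&0&0\\1&0&0&0&3\\0&0&1&3&0\\0&0&1&0&3\end{pmatrix},\quad
F_2=H_2=\begin{pmatrix}2&2&0&0\\2&1&1&0\\0&1&1&2\\0&0&2&2\end{pmatrix}.
\]
Add a $(4,1)$-join from each cell of $V_3$ to $V_4$, a $(4,4)$-join from $V_i$ to $V_{i+1}$ for $4\le i\le L-2$, and a $(4,8)$-join from $V_{L-1}$ to $V_L$. Comparison with the cell sizes shows that all these joins exist. Call the result $X_8(L)$.

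\begin{theorem}\label{Thm_8}
The graph $X_8(L)$ is $8$-regular on $32L$ vertices, and admits perfect state transfer from $u$ to $v$ at time $10L$.
\end{theorem}
\begin{proof}
The rows of $F_0$ sum to $8$, and those of the other matrices sum to $4$. So the graph is $8$-regular, and $V_0,\ldots,V_L$ is a layering. The vertices $u$ and $v$ are twins.

The vectors $A^je_u$ are constant on cells, and their values are found by multiplying by the matrices above. Omitting the layers on which they vanish, we get
\[
\begin{array}{llll}
Ae_u:&(1,0,0,0,0)\text{ on }V_1;\\
A^2e_u:&(8,4,0,0)\text{ on }V_0,&(3,1,0,0)\text{ on }V_2;\\
A^3e_u:&(34,28,8,0,2)\text{ on }V_1,&(8,7,1,0)\text{ on }V_3;\\
A^4e_u:&(272,208,16,16)\text{ on }V_0,&(160,64,16,16)\text{ on }V_2,&16\text{ on }V_4.
\end{array}
\]
Let $z$ be the characteristic vector of $V_0\cup V_2\cup V_4$. The list shows that
\[A^4e_u-48A^2e_u+128x=16z.\]
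As $Ax=2Ae_u$ and $B=A/4$, this reads
\[(B^4-3B^2+I)x=\tfrac18z.\]
So an element of the support of $x$ is either a root of $t^4-3t^2+1$ or an element of the support of $z$. The roots are $2\cos(j\pi/5)$ for $1\le j\le4$, which have order $5$ or $10$. By Lemma \ref{Lem_layers}, all orders in the support of $x$ divide $10L$, and Corollary \ref{Cor_twins} applies.
\end{proof}

For the last family, let $L\ge3$ be odd. For each sign, take sets $V_1^\pm,\ldots,V_{L-1}^\pm$ of size $4$ and $V_L^\pm$ of size $2$. Place a $(2,2)$-join from $V_i^\pm$ to $V_{i+1}^\pm$ for $i\le L-2$, and a $(2,4)$-join from $V_{L-1}^\pm$ to $V_L^\pm$. Add a vertex $u$ adjacent to all of $V_1^+$, a vertex $v$ adjacent to all of $V_1^-$, and a set $Z$ of size $2$ with a $(2,1)$-join to each of $V_1^+$ and $V_1^-$. Call the result $X_4(L)$. Here $u$ and $v$ have no common neighbor.

\begin{theorem}\label{Thm_4}
The graph $X_4(L)$ is $4$-regular on $8L$ vertices, and admits perfect state transfer from $u$ to $v$ at time $k=2L(L+1)$.
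\end{theorem}
\begin{proof}
The sets $V_0=\{u,v\}\cup Z$ and $V_i=V_i^+\cup V_i^-$ form a layering of this $4$-regular graph, and $Ax=\one_{V_1}$. By Lemma \ref{Lem_layers}, each element of the support of $x$ is $0$ or has order dividing $2L$. Both $4$ and $2L$ divide $k$.

Now let $\theta=(2j+1)\pi/(2L+2)$ with $0\le j\le L$. Define $f$ to be $2\sin\theta$ at $u$, $-2\sin\theta$ at $v$, zero on $Z$, and $\pm\sin((i+1)\theta)$ on $V_i^\pm$. Then $Af=4\cos\theta\,f$. Indeed, on $Z$ the two signs cancel, on $V_L^\pm$ we use $\cos((L+1)\theta)=0$, and elsewhere this is the recurrence for $\sin i\theta$. These $L+1$ eigenvectors have distinct eigenvalues, so they span the same space as $y$ and the $L$ vectors $\one_{V_i^+}-\one_{V_i^-}$. For each of them, $k\theta=(2j+1)L\pi$ is an odd multiple of $\pi$. The result follows from Corollary \ref{Cor_orders}.
\end{proof}

\section{Open Problems}

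We have not classified all regular graphs with perfect state transfer. The valencies $1$, $2$, $4$, $8$ and $12$ occur, and by Lemma \ref{Lem_odd} no other odd valency does.
\begin{enumerate}[(i)]
\item Are there regular graphs of arbitrarily large valency with perfect state transfer?
\end{enumerate}
The smallest undecided valency is six. By Lemma \ref{Lem_four} and Theorem \ref{Thm_local}, the two vertices in such an example would be neither twins nor rational. Theorem \ref{Thm_4} shows that this combination is possible in valency four.
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item Is there a $d$-regular example with $d\equiv2\pmod4$ and $d>2$?
\end{enumerate}
Finally, Lemma \ref{Lem_spread} uses the number of closed walks of length four at every vertex. Rationality at a single vertex does not force the same conclusion: by the computation in Theorem \ref{Thm_int}, the graph $K_{6,6}-(C_4\cup C_8)$ has to be excluded by an eigenvalue outside the support of $e_u$.
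\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item Which $4$-regular graphs admit perfect state transfer from a rational vertex?
\end{enumerate}

\end{document}
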